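# Hyperbolicity of renormalization for $C^r$ unimodal maps via secant operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of de Faria, de Melo and Pinto that the bounded-type limit sets of renormalization are hyperbolic in the space of $C^r$ unimodal maps, for $r\ge 2+\alpha$ with $\alpha$ close to one. As in the original proof, the starting points are Sullivan's real bounds and Lyubich's theorem for quadratic-like germs. We write the difference of two renormalized maps exactly as a linear operator applied to the difference of the maps, and show that this operator is close to one of rank one. A single inequality then gives the smoothness of both the stable leaves and their holonomy. The leaves turn out to be $C^{1+\beta}$.

**Contents**

1. Introduction
2. Preliminaries and statement of the theorem
3. Secant operators
4. The invariant splitting in $C^r$
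5. Local stable and unstable sets
6. A four-point inequality
7. Proof of the main theorem

## 1. Introduction

The scaling laws discovered by Feigenbaum [Fe] and by Coullet and Tresser [CT] are explained by the hyperbolicity of a renormalization operator. For period doubling of analytic maps, this was proved by Lanford [La]. For bounded combinatorics, Sullivan [Su] constructed the limit set, McMullen [Mc] proved exponential convergence to it, and Lyubich [Ly] proved that it is hyperbolic in the space of quadratic-like germs.

The passage to $C^r$ maps is a separate problem. Composition is not differentiable in $C^r$, and for noninteger $r$ it is not even continuous. Davie [Da] overcame this for the period-doubling fixed point. De Faria, de Melo and Pinto [FMP, Theorem 2.5] did so for all limit sets of bounded type.

Their proof occupies §§3–8 of [FMP]. It first establishes hyperbolicity in one Banach space of analytic maps. It then proves stable manifold and holonomy theorems under two lists of axioms, and verifies the axioms by studying the differentiability of composition. Martens and Palmisano [MP] have since given another invariant manifold theorem for nondifferentiable operators, which they apply to Cherry maps. We know of no other proof of the theorem of [FMP].

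The proof given here rests on an exact identity. For an iterate $T$ of renormalization,
$$Tf-Th=L_{f,h}(f-h),$$
where the *secant operator* $L_{f,h}$ is an explicit sum of weighted composition operators. There is no nonlinear remainder to estimate. The argument has three steps.

1. For a high iterate, $L_{f,h}$ is close to an operator of rank one (Proposition 4.2). This replaces the axioms and their verification.
2. Cones and the intermediate value theorem give the local stable and unstable sets (§5).
3. An inequality for two pairs of points on two stable leaves (Proposition 6.2) gives the Taylor expansion of the leaves and Whitney's condition for the holonomy.

We do not need hyperbolicity in a single space of analytic maps, dimension estimates for the postcritical set, or bounded geometry in parameter space. No result of [FMP] or [Da] is used.

Several ideas do come from those papers. Davie introduced the Hölder estimate for weighted composition operators, the extension of the splitting by approximation, and the comparison of a smooth map with an analytic map on the unstable manifold. From [FMP] we take the use of a second exponent $s<r-1$, and the sum in Lemma 3.2 together with its comparison to $\int dx/|x|$. The connectedness argument of §5 also has a counterpart there, as do the limit functionals and the intermediate stopping time of §6. Measuring perturbations from a strong norm to a weak one is familiar from the theory of transfer operators [KL].

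## 2. Preliminaries and statement of the theorem

This section fixes the notation, recalls the results we use, and states the theorem.

### 2.1. Spaces of maps

Let $I=[-1,1]$. For $t>1$ write $t=k+\alpha$, with $k$ an integer and $0<\alpha\le1$. Let $\|v\|_t$ be the largest of the sup norms of $v,\dots,v^{(k)}$ and the $\alpha$-Hölder constant of $v^{(k)}$. For integer $t$ this is the norm of both $C^t$ and $C^{t-1+\mathrm{Lip}}$, and all our arguments apply to either class. We write $\|\cdot\|_0$ and $\|\cdot\|_1$ for the $C^0$ and $C^1$ norms.

Let $\mathbb A^t$ be the space of even $C^t$ functions on $I$ that vanish at $0$. Norms of operators and functionals on $\mathbb A^t$ are also written $\|\cdot\|_t$. Let $\mathbb U^r\subset 1+\mathbb A^r$ be the set of unimodal maps $f:I\to I$ with $f''(0)<0$. For a symmetric complex neighborhood $\Omega$ of $I$, let $\mathbb A_\Omega$ be the space of real, even, bounded holomorphic functions on $\Omega$ that vanish at $0$, with the sup norm.

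We denote divided differences by
$$\varphi[a,b]=\int_0^1\varphi'(b+z(a-b))\,dz,\qquad\text{so that}\quad \varphi(a)-\varphi(b)=\varphi[a,b]\,(a-b).$$
We use three standard facts about Hölder spaces (see [Ho, Appendix A]).

**(H1)** Multiplication is continuous in $C^t$. If $\psi,\chi:I\to I$ range over a bounded subset of $C^t$, then $\|\varphi\circ\psi\|_t\le C\|\varphi\|_t$. Hence
$$\|\varphi[\psi,\chi]\|_t\le C\|\varphi\|_{t+1},\qquad \|\varphi\circ\psi-\varphi\circ\chi\|_t\le C\|\varphi\|_{t+1}\|\psi-\chi\|_t .$$
In particular, composition is continuous in $C^t$ at every pair whose outer function is $C^{t+1}$.

**(H2)** If $t'<t$, then $\|v\|_{t'}\le C\|v\|_0^{1-t'/t}\|v\|_t^{t'/t}$.

**(H3)** Given a disc $\Omega'\supset I$ centered at $0$ and $\epsilon>0$, there is a bounded operator $S:\mathbb A^t\to\mathbb A_{\Omega'}$ with
$$\|v-Sv\|_t\le C_t\|v\|_t,\qquad \|v-Sv\|_k\le\epsilon\|v\|_t,$$
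where $C_t$ does not depend on $\epsilon$. To define $S$, extend $v$ with compact support, convolve with a narrow Gaussian, take the even part, and subtract the value at $0$.

### 2.2. Renormalization and its limit sets

A map $f\in\mathbb U^r$ is *renormalizable* if, for some $p>1$ and with $\lambda=f^p(0)$, the iterate $f^p$ is a unimodal self-map of $[-|\lambda|,|\lambda|]$. For the least such $p$ one sets $Rf(x)=\lambda^{-1}f^p(\lambda x)$.

Fix a finite set $\Theta$ of combinatorial types, and let $\mathbb K$ be the corresponding limit set [Su; MS, Chapter VI]. It is a compact subset of some $1+\mathbb A_\Omega$, and it consists of infinitely renormalizable maps with quadratic-like extensions. The restriction $R|\mathbb K$ is a homeomorphism conjugate to the shift on $\Theta^{\mathbb Z}$. By compactness, $|g'(x)|\asymp|x|$ on $I$, uniformly for $g\in\mathbb K$.

Let $T$ be an iterate of $R$. We write $f_n=T^nf$, while $f^j$ always denotes an iterate of the interval map. Given $n$, every $f$ sufficiently $C^2$-close to $g\in\mathbb K$ satisfies
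$$T^nf(x)=\lambda_f^{-1}f^p(\lambda_fx),\qquad \lambda_f=f^p(0),$$
with the same $p=p(g,n)$ as for $g$.

Put $\Delta_j=g^j([-|\lambda_g|,|\lambda_g|])$ for $0\le j\le p$. The intervals $\Delta_0,\dots,\Delta_{p-1}$ have disjoint interiors, and $\Delta_p\subset\Delta_0$.

**Theorem 2.1** (Real bounds [Su; MS, §VI.2]). *There are $C>0$ and $0<\nu_1<\nu_2<1$, independent of $g\in\mathbb K$ and $n$, such that*
$$C^{-1}\nu_1^n\le|\Delta_j|\le C\nu_2^n\quad(0\le j\le p),\qquad \sup_{\Delta_i}|(g^{j-i})'|\le C\frac{|\Delta_j|}{|\Delta_i|}\quad(1\le i\le j\le p).$$

### 2.3. The analytic theory

In the next statement, germs are rescaled to the form $c+z^2+\cdots$.

**Theorem 2.2** (Lyubich [Ly, Hyperbolicity Theorem and §8]). *There are an iterate $T$ of $R$ and neighborhoods $V_g$ of the filled Julia sets, locally constant in $g\in\mathbb K$ and with $g$ holomorphic near $\overline{V_g}$, such that the following holds. Let $\mathcal B_g$ be the affine Banach space of normalized bounded holomorphic maps on $V_g$. Then $T$ maps a neighborhood of $g$ in $\mathcal B_g$ analytically into $\mathcal B_{Tg}$. Over $\mathbb K$, its derivative preserves a continuous splitting into a uniformly contracted hyperplane and a uniformly expanded line. The local unstable manifolds are analytic discs, tangent to these lines and continuous in $g$.*

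We restate this in our normalization.

**Corollary 2.3.** *There are a neighborhood $\Omega$ of $I$, a disc $\Omega'\supset I$, and constants $C,y_0>0$ and $0<\theta<1<\mu$ with the following properties for all $g\in\mathbb K$.*

*(a) There is an analytic curve $\gamma_g:(-y_0,y_0)\to1+\mathbb A_\Omega$, continuous in $g$ together with its derivatives, with $\gamma_g(0)=g$ and $u_g:=\gamma_g'(0)\ne0$. For small $y$ we have $T\gamma_g(y)=\gamma_{Tg}(\phi_g(y))$, with $\phi_g$ analytic.*

*(b) Put $\delta_g=\phi_g'(0)$ and $\delta_g^{(n)}=\delta_{g_0}\cdots\delta_{g_{n-1}}$. Then $|\delta_g^{(n)}|\ge C^{-1}\mu^n$.*

*(c) There is a functional $\sigma_g^\omega$ on $\mathbb A_{\Omega'}$, of norm at most $C$, such that*
$$\|DT^n(g)v-\delta_g^{(n)}\sigma_g^\omega(v)u_{g_n}\|_{\mathbb A_\Omega}\le C\theta^n\|v\|_{\mathbb A_{\Omega'}} .$$

*Proof.* The unstable discs are symmetric under complex conjugation, so their real points form analytic curves.

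They consist of even maps. Indeed, if $f=T^nf_{-n}$, then the deck involution of $f$ at $0$ is a rescaling of that of $f_{-n}$. The latter is $-z+O(z^2)$ uniformly in $n$, and the scale tends to $0$. So the involution of $f$ is $-z$.

The two normalizations differ by a linear rescaling whose factor is analytic in the map. For $\Omega$ small, this rescaling sends a neighborhood of $g$ in $\mathcal B_g$ analytically to bounded holomorphic maps on $\Omega$. For $\Omega'$ large, the derivative at $g$ of the inverse rescaling sends $\mathbb A_{\Omega'}$ boundedly into the tangent space of $\mathcal B_g$. Let $\sigma^\omega_g(v)$ be the unstable coordinate of the image of $v$. Then (a)–(c) follow from Theorem 2.2. ∎

### 2.4. The hyperbolic picture

The *local stable set* $W^s_\varepsilon(g)$ consists of the $f\in\mathbb U^r$ for which $\|f_n-g_n\|_r$ is less than $\varepsilon$ for all $n\ge0$ and tends to $0$. The *local unstable set* $W^u_\varepsilon(g)$ consists of the $f$ having a backward orbit $(f_{-n})_{n\ge0}$ for which the same is true of $\|f_{-n}-g_{-n}\|_r$.

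**Theorem 2.4** (de Faria, de Melo and Pinto). *There is $r_0\in[2,3)$, depending only on $\Theta$, with the following property. Let $r>r_0$; integer and Lipschitz classes are allowed. Then there are an iterate $T$ of $R$, constants $C,\beta>0$, and a continuous splitting $\mathbb A^r=E^s_g\oplus E^u_g$ over $\mathbb K$, invariant and hyperbolic for the formal derivative of $T$, such that the following holds for all small $\varepsilon>0$ and all $g\in\mathbb K$.*

*(i) $W^s_\varepsilon(g)$ is a $C^{1+\beta}$ submanifold of codimension one, tangent to $E^s_g$ at $g$. $W^u_\varepsilon(g)$ is a real analytic curve, tangent to $E_g^u$ at $g$.*

*(ii) If $f\in W^s_\varepsilon(g)$, then $\|f_n-g_n\|_r\le2^{-n}\|f-g\|_r$. The operator $T$ is injective on $W^u_\varepsilon(g)$, and $TW^u_\varepsilon(g)\supset W^u_\varepsilon(Tg)$. If $f\in W^u_\varepsilon(g)$, then $\|f_{-n}-g_{-n}\|_r\le2^{-n}\|f-g\|_r$.*

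*(iii) If $\|f_j-g_j\|_r<\varepsilon$ for $0\le j\le n$, then, in the $C^r$ norm,*
$$\operatorname{dist}(f_n,W^u_\varepsilon(g_n))\le C2^{-n},\qquad \operatorname{dist}(f,W^s_\varepsilon(g))\le C2^{-n}.$$

*(iv) The local stable manifolds form a $C^0$ lamination with continuously varying tangent spaces. So do the local unstable manifolds.*

*(v) The holonomy of the stable lamination between two $C^2$ transversals is locally the restriction of a $C^{1+\beta}$ diffeomorphism.*

This contains Theorem 2.5 of [FMP], where the stable leaves are shown to be $C^1$. As there, we work with an iterate of $R$. Remark 7.1 returns to $R$ itself.

## 3. Secant operators

Here we derive the secant identity and estimate the operators that appear in it. For now, $T$ is the iterate of Theorem 2.2 and $r>2$.

### 3.1. The identity

Put $M=1+\max_{g\in\mathbb K}\|g\|_r$. Say that $f\in1+\mathbb A^r$ is *weakly $\varepsilon$-close* to $g\in\mathbb K$ if
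$$\|f\|_r\le M\quad\text{and}\quad\|f-g\|_1\le\varepsilon.$$
By (H2), such an $f$ is $C^2$-close to $g$ when $\varepsilon$ is small.

Fix $n$, and let $f,h$ be weakly $\varepsilon$-close to $g$, with $\varepsilon$ small depending on $n$. For $0\le j<p$ define the *coefficients*
$$\psi_j(x)=f^j(\lambda_fx),\qquad a_j=\lambda_f^{-1}\,h^{p-j-1}[f\circ\psi_j,\,h\circ\psi_j],\qquad b(x)=x\,h^p[\lambda_fx,\lambda_hx]-T^nh(x).$$
The secant operator is
$$L^{(n)}_{f,h}v=Qv+(Qv)(0)\,b,\qquad\text{where}\quad Qv=\sum_{j=0}^{p-1}a_j\cdot v\circ\psi_j .$$
If $v$ is even, so is $L^{(n)}_{f,h}v$. It vanishes at $0$ because $b(0)=-1$.

We use two kinds of convergence. For $1<t<r-1$, the notation $(f,h)\to_t g$ means that $f,h$ are weakly $\varepsilon$-close to $g$ and $\varepsilon\to0$. The notation $(f,h)\to_r g$ means that $f\to g$ in $C^r$ and $h\to g$ in $1+\mathbb A_\Omega$.

**Lemma 3.1.** *For fixed $n$, the following hold uniformly in $g\in\mathbb K$.*

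*(a) $T^nf-T^nh=L^{(n)}_{f,h}(f-h)$.*

*(b) Let $1<t<r-1$. The operators $L^{(n)}_{f,h}$ are uniformly bounded on $\mathbb A^t$. If $\tilde f,\tilde h$ are also weakly $\varepsilon$-close to $g$, and $t'=0$ or $1<t'<t$, then*
$$\|(L^{(n)}_{f,h}-L^{(n)}_{\tilde f,\tilde h})v\|_{t'}\le C\big(\|f-\tilde f\|_1+\|h-\tilde h\|_1\big)^{1-t'/t}\|v\|_t .\tag{3.1}$$

*(c) Let $1<t<r-1$ or $t=r$. As $(f,h)\to_tg$, the coefficients converge in $C^t$ to those of $L^{(n)}_{g,g}$.*

*Proof.* (a) Let $v=f-h$. The telescoping sum
$$f^p-h^p=\sum_{j=0}^{p-1}\big(h^{p-j-1}\circ f\circ f^j-h^{p-j-1}\circ h\circ f^j\big)$$
gives $Qv(x)=T^nf(x)-\lambda_f^{-1}h^p(\lambda_fx)$. In particular $Qv(0)=(\lambda_f-\lambda_h)/\lambda_f$. It remains to add the identity
$$\lambda_f^{-1}h^p(\lambda_fx)-\lambda_h^{-1}h^p(\lambda_hx)=\frac{\lambda_f-\lambda_h}{\lambda_f}\,b(x).$$

(b) By (H1) the coefficients are bounded in $C^{r-1}$, so the operators are bounded on $\mathbb A^t$. The coefficients are built from $f$, $h$ and $h'$, which are uniformly Lipschitz, and $\lambda_f,\lambda_h$ stay away from $0$. Hence they are Lipschitz functions of $(f,h)$ from $C^1$ to $C^0$. This gives (3.1) for $t'=0$, and (H2) gives the other cases.

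(c) For $t<r-1$, interpolate between convergence in $C^0$ and boundedness in $C^{r-1}$. For $t=r$, the derivatives $(h^i)'$ converge in $C^r$, and every outer function in the formulas has an analytic limit. So the last assertion of (H1) applies to each composition. ∎

By (a) and (b), $L_g^{(n)}:=L^{(n)}_{g,g}$ is the formal derivative $DT^n(g)$. Its coefficients are analytic, so it is bounded on every $\mathbb A^t$. The chain rule $L_g^{(m+n)}=L^{(n)}_{g_m}L_g^{(m)}$ holds on polynomials, and hence on $\mathbb A^t$ by uniform approximation.

### 3.2. The geometric estimate

Put $\omega_t=\nu_2^{t-2}$ for $t\ge2$, and $\omega_t=\nu_1^{t-2}$ for $1<t\le2$. In the next two lemmas, $C_t$ denotes constants independent of $n$ and $g$.

**Lemma 3.2.** *The coefficients of $L_g^{(n)}$ satisfy $\sum_j\|a_j\|_0\|\psi_j'\|_0^t\le C_t\,n\,\omega_t^n$.*

*Proof.* Here $a_j=\lambda_g^{-1}(g^{p-j-1})'\circ g\circ\psi_j$, and $g\circ\psi_j$ takes values in $\Delta_{j+1}$. Since $|\Delta_p|\le2|\lambda_g|$, Theorem 2.1 gives $\|a_j\|_0\le C/|\Delta_{j+1}|$.

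Next, $\|\psi_0'\|_0\le|\Delta_0|$ and $\|\psi_1'\|_0\le C\lambda_g^2\le C|\Delta_1|$. By Theorem 2.1 again, $\|\psi_j'\|_0\le C|\Delta_j|$ for all $j$. As $|\Delta_j|^{t-2}\le C_t\omega_t^n$, it suffices to show that
$$\sum_{j=0}^{p-1}\frac{|\Delta_j|^2}{|\Delta_{j+1}|}\le Cn .$$
The term $j=0$ is bounded. For $j\ge1$ the map $g$ is monotone on $\Delta_j$, and the Cauchy–Schwarz inequality gives $|\Delta_j|^2\le|\Delta_{j+1}|\int_{\Delta_j}dx/|g'|$. By disjointness, these terms add up to at most
$$C\int_{|\lambda_g|}^1\frac{dx}{x}\le Cn. \qquad ∎$$

**Lemma 3.3.** *Let $1<t<r-1$ or $t=r$. For each $n$ there is a bounded operator $S:\mathbb A^t\to\mathbb A_{\Omega'}$ such that, uniformly in $g$,*
$$\|L_g^{(n)}(1-S)\|_t\le C_tn\omega_t^n,\qquad \limsup_{(f,h)\to_tg}\|L^{(n)}_{f,h}-L_g^{(n)}\|_t\le C_tn\omega_t^n .$$

*Proof.* Write $t=k+\alpha$. The $k$-th derivative of $a\cdot v\circ\psi$ is $a\,(\psi')^k\,v^{(k)}\circ\psi$ plus terms that involve only lower derivatives of $v$. The Hölder constant of $v^{(k)}\circ\psi$ is at most $\|\psi'\|_0^\alpha\|v\|_t$. Therefore
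$$\|L^{(n)}_{f,h}v\|_t\le\Big(\sum_j\|a_j\|_0\|\psi_j'\|_0^t\Big)\|v\|_t+K\|v\|_k ,$$
where $K$ depends only on $n$ and on a bound for the $C^t$ norms of the coefficients.

By Lemmas 3.1(c) and 3.2, for $(f,h)$ near $g$ the sum is at most $C_tn\omega_t^n$ and $K$ is bounded. Take $S$ from (H3) with $\epsilon=n\omega_t^n/K$. Then
$$\|L^{(n)}_{f,h}(1-S)\|_t\le C_tn\omega_t^n$$
for all these pairs, including $(g,g)$. Finally, $S$ is bounded from $\mathbb A^t$ to $\mathbb A^{t+1}$. So $\|(L^{(n)}_{f,h}-L_g^{(n)})S\|_t\to0$, by (H1) and Lemma 3.1(c). ∎

## 4. The invariant splitting in $C^r$

We now combine Lemma 3.3 with the analytic theory. Define
$$r_0=\max\Big\{2,\ 3-\frac{\log\mu}{\log(1/\nu_1)}\Big\},$$
so that $\omega_t<\mu$ for all $t>r_0-1$. Fix $r>r_0$ and three exponents
$$r_0-1<s_0<s_1<s<r-1 .$$

**Proposition 4.1.** *Let $t\in\{s_0,s_1,s,r\}$ and $\max(\theta,\omega_t)<\rho<\mu$. There are functionals $\sigma_g$ on $\mathbb A^t$ such that, for all $g\in\mathbb K$ and all $n$,*
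$$\|L_g^{(n)}v-\delta_g^{(n)}\sigma_g(v)u_{g_n}\|_t\le C\rho^n\|v\|_t .\tag{4.1}$$
*They are norm-continuous in $g$, they agree for different $t$ and $\rho$, and they satisfy $\sigma_g(u_g)=1$ and $\sigma_{g_n}L_g^{(n)}=\delta_g^{(n)}\sigma_g$.*

*Proof.* By Lemma 3.3, choose $m$ and $S$ with $\|L_g^{(m)}(1-S)\|_t\le\rho^m$ for all $g$. Given $v_0=v$ of norm one, put
$$v_{j+1}=L^{(m)}_{g_{jm}}(1-S)v_j,$$
so that $\|v_j\|_t\le\rho^{jm}$. Define
$$\sigma_g(v)=\sum_{j\ge0}\frac{\sigma^\omega_{g_{jm}}(Sv_j)}{\delta_g^{(jm)}} .$$
The series converges because $\rho<\mu$. With $q=\lfloor n/m\rfloor$ we have
$$L_g^{(n)}v=\sum_{j<q}L_{g_{jm}}^{(n-jm)}Sv_j+L_{g_{qm}}^{(n-qm)}v_q .$$
Apply Corollary 2.3(c) to each term of the sum. The left side of (4.1) is then at most
$$C\sum_{j<q}\theta^{n-jm}\rho^{jm}+C\rho^{qm}+C\sum_{j\ge q}\mu^{n-jm}\rho^{jm}\le C\rho^n .$$

Using the inner product of $L^2(I)$, we deduce from (4.1) that
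$$\sigma_g(v)=\lim_{n\to\infty}\frac{\langle L_g^{(n)}v,u_{g_n}\rangle}{\delta_g^{(n)}\langle u_{g_n},u_{g_n}\rangle},$$
uniformly for $g\in\mathbb K$ and $\|v\|_t\le1$. The remaining assertions follow from this formula. For continuity in $g$, use (3.1) with $t'=0$. ∎

Put $E^s_g=\ker\sigma_g\subset\mathbb A^r$ and $E^u_g=\mathbb Ru_g$. Since $\omega_r<1$, we may take $\rho<1$ when $t=r$. So this splitting is continuous, invariant and hyperbolic.

By the inverse function theorem, we may reparametrize the curves $\gamma_g$ and decrease $y_0$ so that
$$\sigma_g(\gamma_g(y)-g)=y .$$
This does not change $u_g$ or $\delta_g$. Let $U\ge1$ bound $\|\sigma_g\|_t$, $\|\gamma_g'(y)\|_t$ and $\|\gamma_g''(y)\|_t$ for all $g$, all $|y|<y_0$ and our four exponents $t$. The constant $U$ is unaffected when $T$ is replaced by an iterate. Put $\eta=1/(16U^5)$.

**Proposition 4.2.** *After replacing $T$ by an iterate, there is $\varepsilon_0\in(0,1)$ such that the following holds for all $g\in\mathbb K$. Write $L_{f,h}=L^{(1)}_{f,h}$ and $P_gv=\delta_g\sigma_g(v)u_{Tg}$.*

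*(a) $|\phi_g'(y)|\ge1/(2\eta)$ for $|y|\le U\varepsilon_0$.*

*(b) If $f,h$ are weakly $\varepsilon_0$-close to $g$, then $\|L_{f,h}-P_g\|_t\le\eta|\delta_g|$ for $t\in\{s_1,s\}$.*

*(c) If $\|f-g\|_r\le\varepsilon_0$ and $h=\gamma_g(y)$ with $|y|\le U\varepsilon_0$, then $\|L_{f,h}-P_g\|_r\le\eta$.*

*Proof.* By Lemma 3.3 and (4.1),
$$\limsup_{(f,h)\to_tg}\|L^{(n)}_{f,h}-\delta_g^{(n)}\sigma_g(\cdot)u_{g_n}\|_t\le C(n\omega_t^n+\rho^n),$$
with $C$ independent of $n$. The right side is $o(\mu^n)$ for $t=s_1,s$, and it tends to $0$ for $t=r$. Also $|\delta_g^{(n)}|\ge C^{-1}\mu^n$. Choose $n$ large, replace $T$ by $T^n$, and then choose $\varepsilon_0$ small. ∎

From now on $T$ is this iterate, and $\|\cdot\|$ means $\|\cdot\|_r$.

## 5. Local stable and unstable sets

In this section we identify the unstable sets, and show that the stable sets are graphs.

### 5.1. Coordinates

Near $g\in\mathbb K$ we use the analytic chart
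$$y=\sigma_g(f-g)\in\mathbb R,\qquad w=f-\gamma_g(y)\in E_g^s .$$
For any two points of the chart,
$$|\Delta y|\le U\|\Delta f\|,\qquad\|\Delta w\|\le2U^2\|\Delta f\|,\qquad\|\Delta f\|\le U|\Delta y|+\|\Delta w\| .\tag{5.1}$$
Let $(y_n,w_n)$ denote the coordinates of $f_n$ in the chart at $g_n$, for $n\ge1$.

Proposition 4.2(c) with $h=g$ gives $\|Tf-Tg\|\le C\|f-g\|$. So we may fix $\varepsilon_1\le\varepsilon_0/2$ such that $Tf$ lies in the chart at $Tg$ whenever $\|f-g\|\le\varepsilon_1$.

For such an $f$ we have $P_gw=0$. The secant identity and Proposition 4.2(c) therefore give $\|Tf-T\gamma_g(y)\|\le\eta\|w\|$. The point $T\gamma_g(y)$ has coordinates $(\phi_g(y),0)$. With $\kappa=2U^2\eta=1/(8U^3)$, we obtain
$$\|w_1\|\le\kappa\|w\|,\qquad|y_1-\phi_g(y)|\le\kappa\|w\|,\qquad|\phi_g(y)|\ge|y|/\kappa .\tag{5.2}$$

Let $B(g,\varepsilon)$ be the open $C^r$ ball, and put
$$W(g)=\{f:\ \|f_n-g_n\|\le\varepsilon_1\text{ for all }n\ge0\}.$$

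**Lemma 5.1.** *If $f\in W(g)$, then $|y|\le\|w\|$ and $\|f_n-g_n\|\le2^{-n}\|f-g\|$. For $\varepsilon\le\varepsilon_1$,*
$$W^s_\varepsilon(g)=W(g)\cap B(g,\varepsilon),\qquad W^u_\varepsilon(g)=\gamma_g\cap B(g,\varepsilon),$$
*and part (ii) of Theorem 2.4 holds.*

*Proof.* If $|y|>\|w\|$, then (5.2) gives $|y_1|\ge2|y|>\|w_1\|$. Repeating this, we find $|y_n|\to\infty$, which is impossible for $f\in W(g)$. So $|y|\le\|w\|$. The same applies to $Tf\in W(Tg)$, whence
$$\|Tf-Tg\|\le2U\|w_1\|\le4U^3\kappa\|f-g\|=\tfrac12\|f-g\| .$$
This proves the assertions about stable sets.

If $f$ has a backward orbit within $\varepsilon$ of that of $g$, then (5.2) gives $\|w\|\le2U^2\varepsilon\kappa^n$ for all $n$. So $f$ lies on $\gamma_g$.

Conversely, let $f=\gamma_g(y)\in B(g,\varepsilon)$. By Proposition 4.2(a), it has a preimage $f_{-1}=\gamma_{g_{-1}}(y_{-1})$ with $|y_{-1}|\le\kappa|y|$. Hence
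$$\|f_{-1}-g_{-1}\|\le U^2\kappa\|f-g\|\le\tfrac12\|f-g\|,$$
and we may iterate. Finally, $T$ is injective on $W^u_\varepsilon(g)$ because $\phi_g$ is monotone. ∎

### 5.2. The stable sets as graphs

To compare two maps neither of which is analytic, we use the norm $\|\cdot\|_s$.

**Lemma 5.2.** *Suppose that $f_j$ and $h_j$ are within $\varepsilon_1$ of $g_j$ for $0\le j\le n$, and that $\|f-h\|_s\le2U|\sigma_g(f-h)|$. Then*
$$|\sigma_g(f-h)|\le2^{-n}U\|f_n-h_n\| .$$

*Proof.* Put $v=f-h$ and $\hat v=\delta_g^{-1}(Tf-Th)$. By Proposition 4.2(b),
$$\|\hat v-\sigma_g(v)u_{Tg}\|_s\le2U\eta\,|\sigma_g(v)|.$$
Hence $|\sigma_{Tg}(\hat v)|\ge\frac78|\sigma_g(v)|$ and $\|\hat v\|_s\le\frac98U|\sigma_g(v)|$. So $Tf-Th$ satisfies the same cone condition, and $|\sigma_{Tg}(Tf-Th)|\ge2|\sigma_g(v)|$. Now iterate. ∎

Choose $\varepsilon_2>0$ small, with $3U\varepsilon_2\le\varepsilon_1/4$. Then choose $\varepsilon_3\le\varepsilon_1/4$, small in terms of $\varepsilon_2$. For $g_*\in\mathbb K$, let $\mathbb K_*$ be the set of $g\in\mathbb K$ with $\|g-g_*\|\le\varepsilon_3$. In the chart at $g_*$, consider the box
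$$\mathcal Q=\{|y|\le2\varepsilon_2,\ \|w\|<\varepsilon_2/2\}.$$
It lies within $\varepsilon_1/2$ of every $g\in\mathbb K_*$.

**Proposition 5.3.** *For $g\in\mathbb K_*$, the set $W(g)\cap\mathcal Q$ is a graph $y=\xi_g(w)$ over the ball $\|w\|<\varepsilon_2/2$. The map $g\mapsto\xi_g$ is continuous in the sup norm. Any two of these graphs are disjoint or equal.*

*Proof.* Fix $w$, and let $J$ be the arc $\{\gamma_{g_*}(y)+w:\ |y|\le2\varepsilon_2\}$.

*Existence.* The charts depend continuously on their centers, and $\varepsilon_3$ is small. So, in the chart at $g$, the first coordinate on $J$ covers $[-\varepsilon_2,\varepsilon_2]$ and the second has norm at most $\varepsilon_2$. Choose a compact subarc $J_0$ on which the first coordinate has range exactly $[-\varepsilon_2,\varepsilon_2]$.

Suppose that $J_n$ is a compact subarc such that, on $T^nJ_n$ and in the chart at $g_n$, the first coordinate has range $[-\varepsilon_2,\varepsilon_2]$ and the second has norm at most $\varepsilon_2$. The function $y_{n+1}$ is continuous on $J_n$, because $T$ is Lipschitz for $\|\cdot\|_s$ by Lemma 3.1. By (5.2) and the monotonicity of $\phi_{g_n}$, it takes values above $\varepsilon_2$ and below $-\varepsilon_2$, while $\|w_{n+1}\|\le\varepsilon_2$. So there is a subarc $J_{n+1}\subset J_n$ with the same property at time $n+1$. Any point of $\bigcap_nJ_n$ lies in $W(g)$.

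*Uniqueness.* The difference $v$ of two points of $J$ satisfies $\|v\|_s\le U|\Delta y|$ and $\sigma_{g_*}(v)=\Delta y$. Since $\varepsilon_3$ is small, $|\sigma_g(v)|\ge|\Delta y|/2$. So $v$ satisfies the cone condition of Lemma 5.2. If both points lie in $W(g)$, that lemma gives $\Delta y=0$.

*Dependence on $g$.* Let $g,\tilde g\in\mathbb K_*$ satisfy
$$\|g_j-\tilde g_j\|\le\varepsilon_1/2\qquad(0\le j\le n).\tag{5.3}$$
By Lemma 5.1, the orbit of the point of $J\cap W(\tilde g)$ stays within $\varepsilon_1$ of that of $g$ up to time $n$. Lemma 5.2 then gives $|\xi_g(w)-\xi_{\tilde g}(w)|\le C2^{-n}$, uniformly in $w$. This proves continuity.

If the two graphs meet, then Lemma 5.1 gives $\|g_j-\tilde g_j\|\le2^{-j}\varepsilon_1$. Also $\|g-\tilde g\|\le2\varepsilon_3$. So (5.3) holds for every $n$, and $\xi_g=\xi_{\tilde g}$. ∎

## 6. A four-point inequality

Our aim here is to compare the separation of two stable leaves at two different places. We first construct the functionals that measure it. Put $\tau=\min(1-s_0/s_1,\ 1-s_1/s)$.

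**Lemma 6.1.** *Suppose that $f_j,h_j$ are weakly $\varepsilon_0$-close to $g_j$ for $0\le j<n$, and put*
$$e_j=(\|f_j-g_j\|_1+\|h_j-g_j\|_1)^\tau.$$
*Let $t\in\{s_1,s\}$, let $v_0\in\mathbb A^t$, and define $v_{j+1}=\delta_{g_j}^{-1}L_{f_j,h_j}v_j$ and $c_j=\sigma_{g_j}(v_j)$. Then*
$$|c_{j+1}-c_j|\le Ce_j\|v_j\|_t,\qquad\|v_n\|_t\le C\exp\Big(C\sum_{j<n}e_j\Big)\|v_0\|_t .$$

*Proof.* By the invariance of $\sigma$,
$$c_{j+1}-c_j=\delta_{g_j}^{-1}\sigma_{g_{j+1}}\big((L_{f_j,h_j}-L_{g_j,g_j})v_j\big).$$
The first inequality follows from (3.1) with $t'=s_0$.

Proposition 4.2(b) gives $\|v_{j+1}\|_t\le U|c_j|+\frac12\|v_j\|_t$. Hence $N_j=\max(\|v_j\|_t,\,2U|c_j|)$ satisfies $N_{j+1}\le(1+Ce_j)N_j$. This proves the second inequality. ∎

Take $h=f\in W(g)$. By Lemma 5.1, $e_j\le C(2^{-j}\|f-g\|)^\tau$. So the limit
$$\ell_{g,f}(v_0)=\lim_{j\to\infty}c_j$$
exists, uniformly in $(g,f)$ and $\|v_0\|_{s_1}\le1$. It satisfies
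$$\|\ell_{g,f}-\sigma_g\|_{s_1}\le C\|f-g\|^\tau,\qquad\ell_{Tg,Tf}\,L_{f,f}=\delta_g\,\ell_{g,f}.\tag{6.1}$$
As an element of $(\mathbb A^s)^*$, each approximating functional $v_0\mapsto c_j$ is uniformly continuous in $(g,f)$, by Lemma 3.1 with $(t,t')=(s,s_1)$. Hence so is $\ell_{g,f}$.

**Proposition 6.2.** *There are $C>0$ and $\beta\in(0,1)$ with the following property. Let $g,\tilde g\in\mathbb K$, let $f,h\in W(g)$, and let $\tilde f,\tilde h\in W(\tilde g)$. Then*
$$\big|\ell_{g,f}(\tilde f-f)-\ell_{g,h}(\tilde h-h)\big|\le Cd^{1+\beta},\qquad\text{where }d=\|\tilde f-f\|_s+\|\tilde h-h\|_s .$$

*Proof.* We may assume that $d$ is positive and small. Put $D_j=|\delta_g^{(j)}|$, and let $\Lambda$ be the maximum of $|\delta|$ on $\mathbb K$. Then $2\le D_{j+1}/D_j\le\Lambda$. Let $n$ be the largest integer with $D_nd\le2^{-n/2}$. By maximality,
$$D_nd\asymp2^{-n/2},\qquad d\ge(\sqrt2\,\Lambda)^{-n-1}.\tag{6.2}$$

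Put $v_j=(\tilde f_j-f_j)/\delta_g^{(j)}$. We claim that, for $j\le n$,
$$\|v_j\|_s\le C_1d .\tag{6.3}$$
Here $C_1\ge1$ is the bound that Lemma 6.1 gives when $\sum e_j\le1+\sum_{j\ge0}2^{(1-j)\tau}$.

Assume (6.3) for all $j<k$, where $k\le n$. For these $j$,
$$\|\tilde f_j-f_j\|_1\le C_1D_jd\le C_12^{j-n}2^{-n/2},\qquad\|f_j-g_j\|_1\le2^{-j}\varepsilon_0/2 .$$
Moreover $\|\tilde f_j\|\le M$, because $\tilde f\in W(\tilde g)$. Since $d$ is small, $n$ is large. So $\tilde f_j$ is weakly $\varepsilon_0$-close to $g_j$, and the sum $\sum_{j<k}e_j$ for the pair $(\tilde f,f)$ satisfies the stated bound. The secant identity gives $v_{j+1}=\delta_{g_j}^{-1}L_{\tilde f_j,f_j}v_j$. Lemma 6.1 now yields (6.3) for $j=k$, which proves the claim.

Write $\ell_j=\ell_{g_j,f_j}$. By (6.1), (3.1) with $(t,t')=(s,s_1)$, and (6.3), for $j<n$ we have
$$|\ell_{j+1}(v_{j+1})-\ell_j(v_j)|=\big|\delta_{g_j}^{-1}\ell_{j+1}\big((L_{\tilde f_j,f_j}-L_{f_j,f_j})v_j\big)\big|\le C(D_jd)^\tau d .$$
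These errors add up to at most $C2^{-n\tau/2}d$. By (6.1), we also have $|\ell_n(v_n)-\sigma_{g_n}(v_n)|\le C2^{-n\tau}d$. Therefore
$$\ell_{g,f}(\tilde f-f)=\frac{\sigma_{g_n}(\tilde f_n-f_n)}{\delta_g^{(n)}}+O(2^{-n\tau/2}d).$$

The same formula holds for $h,\tilde h$. By Lemma 5.1 and (6.2), the two main terms differ by at most
$$\frac{U\big(\|\tilde f_n-\tilde h_n\|+\|f_n-h_n\|\big)}{D_n}\le\frac{C2^{-n}}{D_n}\le C2^{-n/2}d .$$
Finally, (6.2) gives $2^{-n\tau/2}\le Cd^\beta$ with $\beta=\tau\log2/\log(2\Lambda^2)$. ∎

## 7. Proof of the main theorem

The splitting was constructed in §4, and part (ii) is contained in Lemma 5.1. We now prove the other parts of Theorem 2.4.

### 7.1. The stable lamination

Work in the box $\mathcal Q$ at $g_*$, and write $\gamma=\gamma_{g_*}$. Let $f=\gamma(y)+w$ and $\tilde f$ be two points of the graph of $\xi_g$, and put $\ell=\ell_{g,f}$. Proposition 6.2 with $h=\tilde h=\tilde g=g$ gives $|\ell(\tilde f-f)|\le C\|\tilde f-f\|^{1+\beta}$. In coordinates,
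$$|\ell(\gamma'(y))\,\Delta y+\ell(\Delta w)|\le C(|\Delta y|+\|\Delta w\|)^{1+\beta},\tag{7.1}$$
with $C$ independent of $\varepsilon_2$ and $\varepsilon_3$.

We have $\sigma_{g_*}(\gamma'(y))=1$. Since $\varepsilon_2$ and $\varepsilon_3$ are small, (6.1) gives $\frac12\le\ell(\gamma'(y))\le2$. Since $|\Delta y|+\|\Delta w\|\le5\varepsilon_2$, the right side of (7.1) is at most $\frac14(|\Delta y|+\|\Delta w\|)$. Thus $|\Delta y|\le C\|\Delta w\|$, and (7.1) becomes
$$\xi_g(w+\Delta w)=\xi_g(w)-\frac{\ell(\Delta w)}{\ell(\gamma'(y))}+O(\|\Delta w\|^{1+\beta}).\tag{7.2}$$

So $\xi_g$ is differentiable, and the tangent space to its graph at $f$ is $\ker\ell_{g,f}$. At $f=g$ this is $E^s_g$.

Apply (7.2) to the three pairs among $w$, $w+\Delta w$ and $w+\Delta w+v$, where $\|v\|=\|\Delta w\|$. This gives
$$|(D\xi_g(w+\Delta w)-D\xi_g(w))v|\le C\|\Delta w\|^{1+\beta}.$$
Hence the $\xi_g$ are uniformly $C^{1+\beta}$ on the ball of radius $\varepsilon_2/6$.

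By Proposition 5.3 and the uniform continuity of $\ell_{g,f}$, the map $g\mapsto\xi_g$ is continuous in the $C^1$ norm. The graphs thus form a $C^1$-compact family, and any two are disjoint or equal. So $(\xi_g(0),w)\mapsto(\xi_g(w),w)$ is a lamination chart. For $\varepsilon$ small compared with $\varepsilon_3$, every $W^s_\varepsilon(g)$ that meets $B(g_*,\varepsilon)$ is an open subset of one of these graphs. This proves (i) and (iv) for the stable sets.

### 7.2. The holonomy

Let $F,G$ be $C^2$ curves in $\mathcal Q$ that cross the same graph transversally, at $F(0)$ and $G(0)$. Let $Z$ be the compact set of $z$, in a small closed interval about $0$, for which $F(z)$ lies on one of the graphs. By §7.1 that graph meets $G$ at a unique point $G(H(z))$ near $G(0)$, and the holonomy $H$ is continuous on $Z$.

For each $z\in Z$ choose $g\in\mathbb K_*$ whose graph contains $F(z)$, and put
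$$A(z)=\ell_{g,F(z)}\big(F'(z)\big),\qquad B(z)=\ell_{g,G(H(z))}\big(G'(H(z))\big).$$
Both are bounded. By transversality and §7.1, both are bounded away from $0$. For $z,\tilde z\in Z$, Proposition 6.2 and Taylor's formula for $F$ and $G$ give
$$|A(z)\Delta z-B(z)\Delta H|\le C(|\Delta z|+|\Delta H|)^{1+\beta}.$$
As in §7.1, it follows that $|\Delta H|\le C|\Delta z|$. With $m=A/B$, we get
$$|H(\tilde z)-H(z)-m(z)(\tilde z-z)|\le C|\tilde z-z|^{1+\beta}.$$
Exchanging $z$ and $\tilde z$ and adding gives $|m(\tilde z)-m(z)|\le C|\tilde z-z|^\beta$.

By Whitney's extension theorem [St, Chapter VI, §2], functions $H,m$ on a compact subset of $\mathbb R$ that satisfy these two inequalities are the restrictions of a $C^{1+\beta}$ function and its derivative. Since $m(0)\ne0$, the extension is a diffeomorphism near $0$. This proves (v).

### 7.3. The unstable lamination

By Lemma 5.1, $W^u_\varepsilon(g)$ is an open piece of $\gamma_g$. It is therefore analytic and tangent to $E^u_g$, and it varies continuously with $g$ together with its tangent lines. It remains to check that two such pieces that meet lie on a common curve.

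We use the known injectivity of renormalization on analytic maps (cf. [MS, §VI.1]), and recall the argument in the local form needed. Let $f,h$ be analytic and close to $g\in\mathbb K$, with $Tf=Th$. We may assume that $c=\lambda_f/\lambda_h\le1$; note that $c$ is close to $1$. By analytic continuation, $f^p(cx)=c\,h^p(x)$ on $I$. Since $g^{p-1}$ changes sign on $I$, both $f^p(cx)$ and $h^p(x)$ have maximum $1$. So $c=1$ and $f^p=h^p$.

The orientation-reversing fixed point of $g$ is repelling. Hence $f^p$ has exactly one fixed point near it, which is fixed by both $f$ and $h$. These maps commute with $f^p$, so they are linear in its Koenigs coordinate. Their multipliers are negative and have equal $p$-th powers. Thus $f=h$.

Now let $f\in W^u_\varepsilon(g)\cap W^u_\varepsilon(\tilde g)$, with corresponding backward orbits $f_{-n}$ and $\tilde f_{-n}$. If $f_{-n}=\tilde f_{-n}$, then $\|g_{-n}-\tilde g_{-n}\|<2\varepsilon$. By uniform continuity of $T^{-1}|\mathbb K$, the maps $g_{-n-1}$ and $\tilde g_{-n-1}$ are then close. Injectivity gives $f_{-n-1}=\tilde f_{-n-1}$.

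So the two backward orbits coincide, and $\|g_{-n}-\tilde g_{-n}\|\le2^{1-n}\varepsilon$. Hence $W^u_\varepsilon(\tilde g)\subset W^u_{3\varepsilon}(g)\subset\gamma_g$. This completes (i) and (iv).

### 7.4. Orbits that stay close for a finite time

Let $f$ be as in (iii), with coordinates $(y,w)$ at $g$. By (5.2),
$$\operatorname{dist}(f_n,\gamma_{g_n})\le2U^2\kappa^n\varepsilon.$$
Take $g_*=g$ and $h=\gamma_g(\xi_g(w))+w\in W(g)$. By Lemma 5.1, $\|h_j-g_j\|\le C\varepsilon$ for all $j$. Lemma 5.2 gives
$$\|f-h\|\le U|y-\xi_g(w)|\le C2^{-n}\varepsilon .$$

The two approximating points may lie slightly outside the $\varepsilon$-balls, so we move them inside. Let $\Gamma$ be either of the parametrizations
$$y\mapsto\gamma_g(y)-g,\qquad w\mapsto w+\gamma_g(\xi_g(w))-g.$$
Near $0$, it differs from its linear part by a map with small Lipschitz constant. So, for small $z$ and $0\le c\le1$,
$$\|\Gamma(cz)-c\,\Gamma(z)\|\le\tfrac12(1-c)\|\Gamma(z)\| .$$
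Suppose that $\|\Gamma(z)\|<\varepsilon+d$. Choose $c$ with $(1-c)\|\Gamma(z)\|=2d$, or take $c=0$ if $\|\Gamma(z)\|<2d$. Then $\|\Gamma(cz)\|<\varepsilon$ and $\|\Gamma(cz)-\Gamma(z)\|\le3d$.

Applying this at $g$ and at $g_n$, with $d=C2^{-n}\varepsilon$, gives (iii). The proof of Theorem 2.4 is complete. ∎

**Remark 7.1.** The choice of iterate affects only the constants. The secant identity holds for each $R^i$, and its coefficients are bounded in $C^r$ when $h$ lies on $\gamma_g$. So, for bounded $i$ and for $f$ and $h\in\gamma_g$ near $g$,
$$\|R^if-R^ih\|\le C\|f-h\|.$$
Hence the local stable set of radius $\varepsilon$ for $R$, or for any other fixed iterate, lies between the sets $W^s_{\varepsilon/C}(g)$ and $W^s_{C\varepsilon}(g)$ for $T$. The same is true of unstable sets. The local manifolds and their holonomy are thus the same. The estimates (ii) and (iii) carry over, with another rate and with constants and radii changed by bounded factors.

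**Remark 7.2.** If $f$ is in the global stable set of $g$, then $f_k\in W^s_\varepsilon(g_k)$ for some $k$. So $\|f_n-g_n\|\le C(f,g)\,2^{-n}\|f-g\|$ for all $n$. This constant cannot be uniform when $\Theta$ has more than one element, as two points of $\mathbb K$ whose itineraries differ at a single distant place show.
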